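\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\se}{\mathsf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
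\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Last-iterate convergence of discrete-time McKean--Vlasov particle systems: the sharp regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bianchi, Hachem and Priser showed that the empirical measure of $n$ interacting particles, updated with vanishing steps, approaches the recurrent McKean--Vlasov distributions on time average, as $n$ and the time $t$ tend to infinity. We determine when the average can be removed. For smooth coefficients and a nondegenerate noise that is conditionally independent across particles, the last iterate converges as soon as $1/t$, the square root of the step, and the bias of the algorithm are all $o(1/n)$. Counterexamples show that none of these three conditions can be weakened to $O(1/n)$. The threshold $t\gg n$ remains valid for merely continuous drifts and merely uncorrelated noises, if the step and the bias are small enough. For granular media, $t\gg\sqrt n$ suffices. No convexity, stability or uniqueness of the equilibria is assumed.
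\end{abstract}

\tableofcontents

\section{Introduction}

Fix a dimension $d$. For each $n$, we study $n$ random vectors of $\bR^d$, the particles, updated by
\begin{equation}\label{eq:main}
X_{k+1}^{i,n}=X_k^{i,n}+\gamma_{k+1}b(X_k^{i,n},\mu_k^n)+\sqrt{2\gamma_{k+1}}\,\xi_{k+1}^{i,n}+\gamma_{k+1}\zeta_{k+1}^{i,n},
\qquad \mu_k^n:=\frac1n\sum_{i=1}^n\delta_{X_k^{i,n}}.
\end{equation}
The steps $\gamma_k$ tend to zero. The $\xi_{k+1}^{i,n}$ are martingale increments with conditional covariance $a(X_k^{i,n},\mu_k^n)$, where $a=\sigma\sigma^T$. The conditional mean of $\zeta_{k+1}^{i,n}$, called the \emph{bias}, vanishes asymptotically. Iteration $k$ corresponds to the time $\tau_k:=\gamma_1+\dots+\gamma_k$. Let $\bar X^{i,n}$ be the piecewise affine path equal to $X_k^{i,n}$ at time $\tau_k$, and set
\[
\Phi_t(m^n):=\frac1n\sum_{i=1}^n\delta_{\bar X^{i,n}_{t+\cdot}}.
\]
The main theorem of Bianchi, Hachem and Priser \cite[Th.~1]{BHP} is that
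\begin{equation}\label{eq:BHP}
\frac1t\int_0^t\sW_p(\Phi_s(m^n),\BC_p)\,ds\xrightarrow[(t,n)\to(\infty,\infty)]{\bP}0 .
\end{equation}
Here $\sW_p$ is a Wasserstein distance on path space, and the Birkhoff center $\BC_p$ is the closure of the set of recurrent McKean--Vlasov distributions.

An average says nothing about a given time, although in practice one stops the algorithm and uses the current particles. A convergence without averaging is given in \cite[Th.~2]{BHP}, but its limit set is a global attractor. Such a set contains the orbits that connect equilibria, and can be much larger than the Birkhoff center. We ask when the integral can be deleted from \eqref{eq:BHP}.
\smallskip

\noindent{\bf Main theorem (informal).} Suppose that the coefficients are smooth, and that the noise is nondegenerate and conditionally independent across particles. Then $\sW_p(\Phi_t(m^n),\BC_p)\to0$ in probability whenever
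\begin{equation}\label{eq:informal}
n\Big(\frac1t+\sqrt{\text{step}}+\text{bias}\Big)\longrightarrow0 ,
\end{equation}
where only the steps and biases after time $t/2$ count. The conclusion can fail if any one of the three terms of \eqref{eq:informal} is only bounded by an arbitrarily small constant.
\smallskip

We prove more precisely that every limit law of $\Phi_t(m^n)$ is invariant under the McKean--Vlasov dynamics. The reason is that $n$ noisy particles cannot keep time for longer than $O(n)$. After that, their law hardly changes under a bounded time shift, even though reaching equilibrium may take a time exponential in $n$.
\smallskip

{\bf Granular media.} When $b(x,\mu)=-\nabla V(x)-\int\nabla U(x-y)d\mu(y)$, the threshold drops from $n$ to $\sqrt n$. For instance, for smooth potentials and $\gamma_k\propto k^{-3/4}$, the measure $\mu_k^n$ itself converges to the set of critical points of the Helmholtz energy as soon as $k/n^2\to\infty$. This set may be infinite or degenerate.
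\smallskip

{\bf Contributions.} First, under the assumptions of \cite{BHP} alone, \eqref{eq:BHP} holds on every window of diverging length, wherever it lies (Th.~\ref{th:window}). This is an easy refinement. Second, we remove the average (Th.~\ref{th:main} and~\ref{th:gm}). The time threshold $t\gg n$ holds for all the continuous drifts and uncorrelated noises of \cite{BHP}, provided that $a$ is elliptic and Lipschitz. Smoothness and independence only affect how small the step and the bias must be. The key estimate (Prop.~\ref{prop:comp}) compares the algorithm with a diffusion over a duration $T$. Its error grows like $\sqrt{nT}$, without any contraction assumption. Third, we show that each term of \eqref{eq:informal} is optimal, and that nondegeneracy of the noise cannot be dropped (Th.~\ref{th:sharp}). In particular, the version of \eqref{eq:BHP} with neither an average nor a constraint on $(t,n)$ is false.
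\smallskip

{\bf About the literature.} Uniform-in-time propagation of chaos \cite{Mal,DEGZ,LLF} gives convergence without averaging in the double limit, in situations where the equilibrium is unique. For several equilibria, recent works treat continuous-time systems started in the basin of a stable one. Monmarch\'e \cite{Mon} and Chan-ashing and Cormier \cite{CC} prove confinement for exponentially long times. For gradient systems on the circle with finitely many critical orbits, Banerjee \cite{Ban} finds the exact exponential scales and localizes the empirical measure at deterministic times. These results are more precise than ours where they apply. We assume nothing about the equilibria, and only moment bounds and exchangeability on the initial condition.

That limits of time averages, or of stationary laws, are invariant and hence carried by recurrent points is a classical idea; see \cite{BS,BLB,BHP}. The scale $t\asymp n$ is known to govern the diffusion of the phase along a circle of equilibria \cite{BGP} and along a limit cycle \cite{LP}. Our counterexamples are built on this phenomenon.

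The mechanism of Prop.~\ref{prop:shift} comes from stochastic thermodynamics. Inequality \eqref{eq:TUR} below is a dual form of the bound of the temporal Fisher information by the entropy production due to Nishiyama and Hasegawa \cite{NH}, which is related to the uncertainty relation of Dechant and Sasa \cite{DS}. Prop.~\ref{prop:comp} combines the backward equation method of Talay and Tubaro \cite{TT} with Bernstein's method for derivative estimates.

\section{The setting}\label{sec:setting}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm of vectors and the Hilbert--Schmidt norm of matrices and tensors, and $A:W=\mathrm{tr}(A^TW)$. The tensor of the derivatives of order $j$ of $\psi$ is $D^j\psi$, and $\|\psi\|_m:=\sum_{j\le m}\sup|D^j\psi|$. The space $C_b^\infty$ consists of the functions for which all these norms are finite. We write $\mu(f)=\int fd\mu$, and $\mu_x=\frac1n\sum_i\delta_{x_i}$ for $x\in(\bR^d)^n$. The constants $c,C>0$ may change from line to line. They never depend on $n$, on the time or on the iteration.

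Throughout, $p\in[1,2]$, and $\cP_p(\bR^d)$ is the Wasserstein space with its distance $W_p$. For a map $g(x,\mu)$, the word \emph{Lipschitz} refers to the distance $\mathsf d=|x-x'|+W_2(\mu,\mu')$ on $\bR^d\times\cP_2(\bR^d)$. We call $g$ \emph{H\"older} if its increments are at most $C\mathsf d^\beta$ when $\mathsf d\le1$, for some $\beta\in(0,1]$.

\begin{definition}\label{def:reg}
A map $g(x,\mu)$ is \emph{regular} if the functions $g_i(x):=g(x_i,\mu_x)$ are $C^9$ on $(\bR^d)^n$ and
\[
|\partial_{x_{j_1}}\cdots\partial_{x_{j_l}}g_i|\le C\,n^{-\#(\{j_1,\dots,j_l\}\setminus\{i\})}\qquad(1\le l\le9)
\]
for all $n$ and all indices.
\end{definition}

By the chain rule, $G(x,\int G'(x,y)d\mu(y))$ is regular whenever the derivatives of orders $1$ to $9$ of the two maps $G$ and $G'$ are continuous and bounded.

\subsection{Spaces of McKean--Vlasov measures}

Let $\cC=C([0,\infty),\bR^d)$. Let $\cP_p(\cC)$ be the set of laws under which $\sup_{t\le T}|x_t|^p$ is integrable for every $T$. It is a Polish space for the distance
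\[
\sW_p(\rho,\rho'):=\sum_{T\ge1}2^{-T}\big(1\wedge W_p(\rho|_{[0,T]},\rho'|_{[0,T]})\big),
\]
where paths on $[0,T]$ are compared in the uniform norm \cite[Prop.~1]{BHP}. Writing $\rho_t$ for the marginal at time $t$, we have $1\wedge W_p(\rho_0,\rho_0')\le\sW_p(\rho,\rho')\le1$.

\begin{assumption}\label{hyp:b}
The maps $b$ and $\sigma$ are continuous on $\bR^d\times\cP_p(\bR^d)$, $\sigma$ is bounded, and $|b(x,\mu)|\le C(1+|x|+\int|y|d\mu(y))$.
\end{assumption}

The set $\sV_p$ of \emph{McKean--Vlasov distributions} consists of the $\rho\in\cP_p(\cC)$ under which
\[
\phi(x_t)-\int_0^t\big(\ps{b(x_s,\rho_s),\nabla\phi(x_s)}+a(x_s,\rho_s):D^2\phi(x_s)\big)ds
\]
is a martingale for every $\phi\in C_c^2(\bR^d)$.

\subsection{Dynamical systems}

Let $\Phi_t(\rho)$ be the image of $\rho$ under $x\mapsto x_{t+\cdot}$. This is a continuous semi-flow on $\cP_p(\cC)$ that maps $\sV_p$ into itself. A point $\rho\in\sV_p$ is recurrent if $\Phi_{t_j}(\rho)\to\rho$ for some $t_j\to\infty$, and $\BC_p$ is the closure of the set of such points. Let $\cI_p$ be the set of probability measures on $\sV_p$ that are invariant under every $\Phi_t$. The \emph{measure center} and its set of marginals are
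\[
\MC_p:=\overline{\bigcup_{M\in\cI_p}\supp M},\qquad \MC_p^0:=\{\rho_0:\rho\in\MC_p\}.
\]
By Poincar\'e's recurrence theorem, $\MC_p\subset\BC_p$.

\section{Main results}\label{sec:main}

\subsection{The algorithm and its weak limits}

For each $n$, let $(\cF_k^n)_k$ be a filtration to which the initial condition and the noises are adapted, and let $\bE_k=\bE[\,\cdot\,|\cF_k^n]$. Assumptions~\ref{hyp:b}--\ref{hyp:mom} are those of \cite[Th.~1]{BHP}.

\begin{assumption}\label{hyp:gamma}
The steps are deterministic and positive, $\gamma_k\to0$, and $\tau_k\to\infty$.
\end{assumption}

\begin{assumption}\label{hyp:noise}
For each $n$, the family $(X_0^{i,n},(\xi_k^{i,n})_k,(\zeta_k^{i,n})_k)_{i\le n}$ is exchangeable. Moreover, $\sup_{k,n}\bE|\xi_k^{1,n}|^4<\infty$, and
\[
\bE_k\xi_{k+1}^{i,n}=0,\qquad \bE_k[\xi_{k+1}^{i,n}(\xi_{k+1}^{j,n})^T]=a(X_k^{i,n},\mu_k^n)\mathbf 1_{i=j},\qquad
\lim_{(k,n)\to(\infty,\infty)}\bE|\bE_k\zeta_{k+1}^{1,n}|=0 .
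\]
\end{assumption}

\begin{assumption}\label{hyp:mom}
Write $\kappa_q=\int|x|^qd\mu$. The variables $X_0^{1,n}$ and $\zeta_k^{1,n}$ are bounded in $L^2$, and $\int\ps{x,b(x,\mu)}d\mu\le-c\kappa_2+C$ on $\cP_2(\bR^d)$. If $p=2$, these variables are also bounded in $L^4$, and $\int\ps{x,b(x,\mu)}|x|^2d\mu\le-c\kappa_4+C(1+\kappa_2)(1+\sqrt{\kappa_4})$ on $\cP_4(\bR^d)$.
\end{assumption}

\begin{prop}[{\cite[Prop.~4 and~5]{BHP}}]\label{prop:BHP}
Under Assumptions~\ref{hyp:b}--\ref{hyp:mom}, $\sup_{k,n}\bE|X_k^{1,n}|^2<\infty$, and the laws of the variables $\Phi_t(m^n)$, for $t\ge0$ and $n\ge1$, are relatively compact in $\cP(\cP_p(\cC))$. The set $\sV_p$ is closed, and it has full mass under every accumulation point of these laws as $(t,n)\to(\infty,\infty)$.
\end{prop}

\subsection{Ergodic convergence on short windows}

\begin{theorem}\label{th:window}
Under Assumptions~\ref{hyp:b}--\ref{hyp:mom}, $\MC_p$ is nonempty and
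\[
\sup_{s\ge0}\ \bE\,\frac1w\int_s^{s+w}\sW_p(\Phi_u(m^n),\MC_p)\,du\xrightarrow[(w,n)\to(\infty,\infty)]{}0 .
\]
\end{theorem}
\begin{proof} See Sec.~\ref{sec:window}. \end{proof}

Taking $s=0$ gives \eqref{eq:BHP}.

\subsection{Pointwise convergence}

\begin{assumption}\label{hyp:ell}
The map $a$ is Lipschitz, and $a\ge\lambda I_d$ for some $\lambda\in(0,1]$.
\end{assumption}

We measure the accuracy of the algorithm around time $t$ by
\[
\se_n(t):=\sup\Big\{\sqrt{\gamma_{k+1}}+\big(\bE|\bE_k\zeta_{k+1}^{1,n}|^2\big)^{1/2}\ :\ \tau_{k+1}\ge t/2\Big\}.
\]
We call the noise \emph{conditionally independent} if $\xi_{k+1}^{1,n},\dots,\xi_{k+1}^{n,n}$ are independent given $\cF_k^n$, for all $k$ and $n$. Their conditional laws may depend on the past and need not have densities.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{hyp:b}--\ref{hyp:ell} hold. There is a sequence $\vartheta_n\ge1$, depending only on $b$ and $a$, with the following property. Along every sequence $(t,n)\to(\infty,\infty)$ such that
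\begin{equation}\label{eq:regime}
t/n\to\infty\qquad\text{and}\qquad n\,\vartheta_n\,\se_n(t)\to0,
\end{equation}
all accumulation points of the law of $\Phi_t(m^n)$ belong to $\cI_p$, and
\[
\sW_p(\Phi_t(m^n),\MC_p)\xrightarrow{\ \bP\ }0 .
\]
In particular, $W_p(\mu_k^n,\MC_p^0)\to0$ in probability if $t=\tau_k$ satisfies \eqref{eq:regime}. One can take
\begin{enumerate}[i)]
\item $\vartheta_n$ equal to a power of $n$, if $b$ is H\"older;
\item $\vartheta_n=\sqrt n$, if $b$ and $a$ are regular;
\item $\vartheta_n=1$, if $b$ and $a$ are regular and the noise is conditionally independent.
\end{enumerate}
\end{theorem}
\begin{proof} See Sec.~\ref{sec:proofmain}. \end{proof}

\begin{remark}\label{rem:steps}
Suppose that there is no bias and that $\gamma_k\propto k^{-\alpha}$. If $\alpha=1$, then $\se_n(t)\le C\exp(-ct)$, so for a H\"older drift \eqref{eq:regime} reduces to $t/n\to\infty$. If $0<\alpha<1$, then in case iii) it reads $n=o(k^{\min(1-\alpha,\alpha/2)})$. For $\alpha=2/3$, this is $k/n^3\to\infty$.
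\end{remark}

\subsection{Optimality}

\begin{theorem}\label{th:sharp}
There are a dimension $d$ and a regular drift $b$ with the following property. Let $\sigma=I_d$, let $\varepsilon\in(0,1]$, and let $(\iota_n)$ be any positive sequence. In each of the three cases below, there are an algorithm satisfying Assumptions~\ref{hyp:b}--\ref{hyp:ell} for all $p\in[1,2]$, with bounded and conditionally independent noise, and a sequence $(t,n)\to(\infty,\infty)$, along which
\begin{equation}\label{eq:fail}
\liminf\bP\big(\sW_p(\Phi_t(m^n),\BC_p)\ge1/8\big)>0 .
\end{equation}
\begin{enumerate}[(a)]
\item $t\sim n/\varepsilon$, $\zeta=0$, and the steps after time $t/2$ are at most $\iota_n$.
\item $t\sim n^2$, $|\zeta_k^{i,n}|\le\varepsilon/n$, and the steps after time $t/2$ are at most $\iota_n$.
\item $t\sim n^2$, $\zeta=0$, and $\se_n(t)=\varepsilon/n$.
\end{enumerate}
If instead $\sigma=0$, then \eqref{eq:fail} occurs under Assumptions~\ref{hyp:b}--\ref{hyp:mom} with $\zeta=0$, $t\ge1/\iota_n$ and $\se_n(t)\le\iota_n$.
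\end{theorem}
\begin{proof} See Sec.~\ref{sec:sharp}. \end{proof}

\begin{remark}
Th.~\ref{th:main}--iii) is therefore optimal in the time, the bias and the step. By (a), no choice of $\vartheta_n$ allows a smaller time threshold. The proof also shows that the failure is visible on the marginals, and that $w$ cannot be kept fixed in Th.~\ref{th:window}.

We do not know the best $\vartheta_n$ outside case iii). The noise is i.i.d.\ in (a) and (b), but in (c) its third moments depend on the past. The condition on the step may thus be improvable for special noises.
\end{remark}

\section{Granular media}\label{sec:GM}

Let $p=2$, let $a=\sigma^2I_d$ for a constant $\sigma>0$, and let $b(x,\mu)=-\nabla V(x)-\int\nabla U(x-y)d\mu(y)$. We keep the hypotheses of \cite[Th.~3]{BHP}.

\begin{assumption}\label{hyp:GM}
The functions $V$ and $U$ are $C^1$, $U$ is even, $\ps{x,\nabla V(x)}\ge c|x|^2-C$, and $\ps{x,\nabla U(x)}\ge-C$. For some $\beta\in(0,1]$,
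\[
|\nabla V(x)-\nabla V(y)|+|\nabla U(x)-\nabla U(y)|\le C(|x-y|^\beta\vee|x-y|).
\]
The initial particles are exchangeable and bounded in $L^4$, and $\zeta=0$. The $\xi_k^{i,n}$ are independent of the initial particles and i.i.d., with a fixed centered law of covariance $\sigma^2I_d$ and finite fourth moment.
\end{assumption}

Let $\cS$ be the set of $\mu\in\cP_2(\bR^d)$ with a $C^1$ density $\varrho$ such that $\nabla V+\nabla U*\mu+\sigma^2\nabla\log\varrho=0$ holds $\mu$-almost everywhere. By \cite[Prop.~7 and~9]{BHP}, Assumption~\ref{hyp:mom} holds, and $W_2(\rho_0,\cS)=0$ for every $\rho\in\BC_2$.

\begin{theorem}\label{th:gm}
Let Assumptions~\ref{hyp:gamma} and~\ref{hyp:GM} hold. With $\vartheta_n$ a suitable power of $n$, we have
\[
W_2(\mu_k^n,\cS)\xrightarrow{\ \bP\ }0
\]
along every sequence $(k,n)\to(\infty,\infty)$ such that $\tau_k/\sqrt n\to\infty$ and $n^{3/4}\vartheta_n\se_n(\tau_k)\to0$. If the derivatives of orders $2$ to $10$ of $V$ and $U$ are continuous and bounded, one can take $\vartheta_n=1$.
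\end{theorem}
\begin{proof} See Sec.~\ref{sec:proofGM}. \end{proof}

\begin{remark}
For $\gamma_k\propto1/k$, the first condition implies the second. For $\vartheta_n=1$ and $\gamma_k\propto k^{-3/4}$, both mean $k/n^2\to\infty$. The drift of Th.~\ref{th:sharp} is not of granular type, and we do not claim that the threshold $\sqrt n$ is optimal.
\end{remark}

\section{Proofs of Sec.~\ref{sec:main}}

\subsection{Proof of Th.~\ref{th:window}}\label{sec:window}

We use the Krylov--Bogolyubov argument, as do \cite{BS,BHP}. Consider any sequence of triples $(s,w,n)$ with $w,n\to\infty$. By Prop.~\ref{prop:BHP}, the measures
\[
M_{s,w}^n:=\frac1w\int_s^{s+w}\mathrm{Law}(\Phi_u(m^n))\,du
\]
are tight. Let $M$ be the limit of a subsequence. The image of $M_{s,w}^n$ under $\Phi_h$ differs from $M_{s,w}^n$ by at most $2h/w$ in total variation, so $M$ is invariant. Prop.~\ref{prop:BHP} also gives $\bE\,\sW_p(\Phi_u(m^n),\sV_p)\to0$ as $(u,n)\to(\infty,\infty)$. The times $u\le\sqrt w$ fill a vanishing fraction of the window, so $M(\sV_p)=1$. Thus $M\in\cI_p$ and $M(\MC_p)=1$. We conclude by integrating the bounded continuous function $\sW_p(\cdot,\MC_p)$. \qed

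\subsection{Proof of Th.~\ref{th:main}}\label{sec:proofmain}

Let $N=nd$. We drop the superscript $n$, and stack the particles and the noises into vectors $X_k,\xi_k,\zeta_k\in\bR^N$. Let $B(x):=(b(x_i,\mu_x))_{i\le n}$, and let $A(x)$ be the block diagonal matrix with blocks $a(x_i,\mu_x)$. Since $W_2(\mu_x,\mu_{x'})\le|x-x'|/\sqrt n$, the assumptions give
\begin{equation}\label{eq:struct}
\begin{gathered}
|B(x)|\le C(\sqrt n+|x|),\qquad \ps{x,B(x)}\le-c|x|^2+Cn,\\
\lambda I_N\le A\le CI_N,\qquad |A(x)-A(x')|\le C|x-x'| .
\end{gathered}
\end{equation}
By Prop.~\ref{prop:BHP}, $\bE|X_k|^2\le Cn$.

We introduce a diffusion on $\bR^N$ with smooth coefficients. We show that its law is almost invariant under time shifts, and then that the algorithm follows it for long enough.

\subsubsection{A reference diffusion}\label{sec:ref}

By \emph{mollifying at scale $\eta\le1$}, we mean convolving with the $N$-fold product of a fixed smooth even probability density, rescaled to be supported in $[-\eta/\sqrt N,\eta/\sqrt N]$. This kernel is supported in the ball of radius $\eta$. We shall define smooth coefficients $\tilde B,\tilde A$ and numbers $1\le K_1\le\dots\le K_9$ such that, for all vectors $w$ and matrices $W$,
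\begin{equation}\label{eq:K}
|D^l\ps{\tilde B,w}|\le K_l|w|,\qquad |D^l(\tilde A:W)|\le K_l|W|\qquad(1\le l\le9).
\end{equation}
The next lemma is proved in~\ref{app:HS}.

\begin{lemma}\label{lem:HS}
If $g$ is regular, then $|D^l\sum_i\ps{g_i,w_i}|\le C(\sum_i|w_i|^2)^{1/2}$ for $1\le l\le9$.
\end{lemma}

\noindent\emph{The regular case.} If $b$ and $a$ are regular, we mollify $B$ and $A$ at scale $n^{-3}$. By Lem.~\ref{lem:HS},
\begin{equation}\label{eq:regcase}
K_l=C,\qquad |B-\tilde B|+|A-\tilde A|\le Cn^{-3}.
\end{equation}

\noindent\emph{The general case.} If $b$ is H\"older, set $\hat B=B$. Otherwise, set $\hat B(x)=\chi(x)B(x)-(1-\chi(x))x$, where $\chi$ is a continuous $[0,1]$-valued function equal to $1$ for $|x|\le n^3+1$ and to $0$ for $|x|\ge n^3+2$. In both situations, $\hat B$ oscillates by at most $Cn^3$ on every unit ball. Let $\tilde B$ be $\hat B$ mollified at a scale $\eta$ so small that
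\begin{equation}\label{eq:BB}
|B(x)-\tilde B(x)|\le n^{-2}\qquad\text{for }|x|\le n^3 .
\end{equation}
If $b$ is H\"older, $\eta=cn^{-5/(2\beta)}$ is suitable. Set $Z:=n^{12}\eta^{-9}$, and let $\tilde A$ be $A$ mollified at scale $\eta':=Z^{-4}n^{-7}$. Differentiating the kernels gives $|D^l\ps{\tilde B,w}|\le Cn^3(N/\eta)^l|w|$ and $|D^l(\tilde A:W)|\le C(N/\eta')^{l-1}|W|$. Hence
\begin{equation}\label{eq:gencase}
K_l=CZ(n/\eta')^{l-1},\qquad |A-\tilde A|\le C\eta'.
\end{equation}

In all cases, $\tilde B$ and $\tilde A$ satisfy \eqref{eq:struct} with new constants, and their derivatives of every order $\ge1$ are bounded. Since $\tilde A$ is block diagonal and Lipschitz, $|\tilde A|+|\dv\tilde A|\le C\sqrt n$. Let $Y$ be the diffusion with generator $\tilde L=\ps{\tilde B,\nabla}+\tilde A:D^2$. Its semigroup $(P_t)$ preserves $C_b^\infty(\bR^N)$. By It\^o's formula and \eqref{eq:struct}, $\bE|Y_0|^2\le Cn$ implies $\sup_s\bE|Y_s|^2\le Cn$.

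\subsubsection{Time shifts}

\begin{prop}\label{prop:shift}
Suppose that $\bE|Y_0|^2\le Cn$. For $f\in C_b^\infty$ with $|f|\le1$, $t\ge2$ and $h\ge0$,
\[
|\bE f(Y_{t+h})-\bE f(Y_t)|\le Ch\sqrt{n/t}.
\]
The constant does not depend on the numbers $K_l$.
\end{prop}

\begin{proof}
The functions $P_tf$ are bounded and continuous. After truncating $Y_0$ and adding a small Gaussian vector, we may therefore assume that $Y_0$ has a positive Schwartz density. The density $\varrho_s$ of $Y_s$ solves
\[
\partial_s\varrho_s=-\dv(\varrho_sv_s),\qquad v_s:=\tilde B-\dv\tilde A-\tilde A\nabla\log\varrho_s .
\]
By the Feynman--Kac formula, $\varrho_s$ is positive and remains bounded in the Schwartz space on bounded time intervals. As for any positive Schwartz function, $|\nabla\varrho_s|^2/\varrho_s$ is rapidly decreasing. This justifies the integrations by parts below. (For the entropy, first add a positive constant to $\varrho_s$ inside the logarithm, then let it tend to zero.)

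Let $u_s=P_{t-s}f$. For \emph{every} $s\le t$,
\[
\frac d{dt}\bE f(Y_t)=\int\tilde Lu_s\,\varrho_s=\int\ps{\nabla u_s,v_s}\varrho_s .
\]
The martingale $u_s(Y_s)$ is bounded by $1$, so $2\lambda\int_0^t\!\int|\nabla u_s|^2\varrho_s\,ds\le1$. Averaging the previous identity over $s\in[1,t]$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:TUR}
\Big|\frac d{dt}\bE f(Y_t)\Big|\le\frac1{t-1}\sqrt{\frac{\Sigma_t}{2\lambda}},\qquad \Sigma_t:=\int_1^t\!\!\int|v_s|^2\varrho_s\,ds .
\end{equation}

It remains to show that $\Sigma_t\le Cnt$. Let $\Ent(s)=\int\varrho_s\log\varrho_s$ and $I(s)=\int|\nabla\log\varrho_s|^2\varrho_s$. Since $\int|\tilde B-\dv\tilde A|^2\varrho_s\le Cn$,
\begin{equation}\label{eq:ent}
\Ent'(s)=\int\ps{v_s,\nabla\varrho_s}\le-\frac\lambda2I(s)+Cn .
\end{equation}
Stam's inequality \cite{DCT} states that $I\ge2\pi N\exp(1+2\Ent/N)$. So $q=\exp(-2\Ent/N)$ satisfies $q'\ge c-Cq$. It is thus bounded below on $[1,\infty)$ by a positive constant, whatever the value of $q(0)$. On the other hand, the relative entropy of $\varrho_s$ with respect to the standard Gaussian law is nonnegative, and the second moment is at most $Cn$. Together, these facts give
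\begin{equation}\label{eq:entb}
|\Ent(s)|\le Cn\qquad(s\ge1).
\end{equation}
Integrating \eqref{eq:ent} yields $\int_1^tI\le Cnt$, hence $\Sigma_t\le Cnt$.
\end{proof}

\subsubsection{Derivative estimates}

Let $\Lambda_j=C_*(K_1^2+K_j)$, where $C_*\ge1$ is a constant fixed in the next proof. Define decreasing weights by $\alpha_0=1$ and $\alpha_j=\lambda\alpha_{j-1}/(18\Lambda_j)$. Set
\[
\|f\|_\alpha^2:=\sup\sum_{j=0}^9\alpha_j|D^jf|^2 .
\]

\begin{lemma}\label{lem:bern}
Let $f\in C_b^\infty$, $u(s,\cdot)=P_{t-s}f$ and $0\le r\le9$. The functions
\[
\Psi_r:=\sum_{j=0}^r\alpha_j|D^ju|^2,\qquad \cD_r:=\sum_{j=0}^r\alpha_j|D^{j+1}u|^2
\]
satisfy $(\partial_s+\tilde L)\Psi_r\ge\frac\lambda2\cD_r$. In particular, $\|P_tf\|_\alpha\le\|f\|_\alpha$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We have $(\partial_s+\tilde L)u=0$, and hence $(\partial_s+\tilde L)u^2\ge2\lambda|Du|^2$. Differentiate the equation $j\ge1$ times. Consider a term in which $l\ge1$ derivatives fall on a coefficient. Apply \eqref{eq:K} with the other $j-l$ indices fixed, and sum the squares over these indices. The norm of the term is at most $K_l|D^{j-l+1}u|$ for the drift, and $K_l|D^{j-l+2}u|$ for the diffusion matrix. Thus
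\[
|(\partial_s+\tilde L)D^ju|\le CK_1|D^{j+1}u|+CK_j\sum_{l=1}^j|D^lu| .
\]
By ellipticity and Young's inequality, for $C_*$ large enough,
\[
(\partial_s+\tilde L)|D^ju|^2\ge2\lambda|D^{j+1}u|^2-2|D^ju|\,|(\partial_s+\tilde L)D^ju|\ge\lambda|D^{j+1}u|^2-\Lambda_j\sum_{l=1}^j|D^lu|^2 .
\]
Multiply by $\alpha_j$, sum, and use $\sum_{j=l}^r\alpha_j\Lambda_j\le\frac\lambda2\alpha_{l-1}$. This proves the first claim. The second follows because $\Psi_9(s,Y_s)$ is a bounded submartingale.
\end{proof}

\subsubsection{Comparison over a long time}

The following expansion of one step of the algorithm is proved in~\ref{app:step}.

\begin{lemma}\label{lem:step}
Suppose that $\gamma:=\gamma_{k+1}\le1/n$. There is an $\cF_k^n$-measurable variable $Q_k\ge n+|X_k|^2$ such that, for every $\psi\in C_b^\infty$,
\begin{multline*}
\big|\bE_k\psi(X_{k+1})-\psi-\gamma\big(\ps{B+\bE_k\zeta_{k+1},\nabla\psi}+A:D^2\psi\big)\big|\\
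\le C\gamma\Big(\sqrt{\gamma Q_k}\,(|D^2\psi|+|D^3\psi|)+\gamma Q_k\|\psi\|_7\Big),
\end{multline*}
where functions without argument are evaluated at $X_k$. One has $\bE Q_k\le Cn^2$ in general, and $\bE Q_k\le Cn$ if the noise is conditionally independent.
\end{lemma}

Summing these errors in the uniform norm would give a bound linear in the duration $T$. We obtain $\sqrt T$ by applying the expansion to $\Psi_r$ as well. This shows that the derivatives of $u$ are square integrable in time along the algorithm, uniformly in $T$.

\begin{prop}\label{prop:comp}
There is a sequence $\vartheta_n$, as described in Th.~\ref{th:main}, such that the following holds. Let $1\le T\le n^2$, and let $k_0\le k_1$ satisfy $\tau_{k_1}-\tau_{k_0}\le T$. Suppose that $\sqrt{\gamma_{k+1}}+(\bE|\bE_k\zeta_{k+1}^{1,n}|^2)^{1/2}\le\se$ for all $k\ge k_0$. Then, for $f\in C_b^\infty$,
\[
\bE\big|\bE_{k_0}f(X_{k_1})-P_{\tau_{k_1}-\tau_{k_0}}f(X_{k_0})\big|\le C\big(\vartheta_n\se\sqrt{nT}+n^{-1/2}\big)\|f\|_\alpha .
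\]
\end{prop}

\begin{proof}
We may assume that $\|f\|_\alpha=1$ and $\vartheta_n\se\sqrt{nT}\le1$. Then $\gamma_{k+1}\le1/n$ for $k\ge k_0$. Let
\[
\nu:=k_1\wedge\inf\{k\ge k_0:|X_k|>n^3\}.
\]
The Cauchy--Schwarz and Doob inequalities give $\bE\max_{k_0\le k\le k_1}|X_k|^2\le CnT^2$. Hence $\bP(\nu<k_1)\le C/n$.

Let $u(s,\cdot)=P_{\tau_{k_1}-s}f$. Take $r=2$ in the regular case and $r=0$ in the general case, and write $d_k=\cD_r(\tau_{k+1},X_k)$. For $\psi\in\{u,\Psi_r\}$, define
\[
R_k(\psi):=\frac{\bE_k\psi(\tau_{k+1},X_{k+1})-\psi(\tau_k,X_k)}{\gamma_{k+1}}-(\partial_s+\tilde L)\psi(\tau_{k+1},X_k).
\]
We claim that there are random variables $U_k\ge0$ such that
\begin{equation}\label{eq:claim}
|R_k(\psi)|\le U_k\sqrt{d_k}+U_k^2\ \text{ on }\{k<\nu\},\qquad \bE U_k^2\le\mathcal U:=C(n\vartheta_n^2\se^2+n^{-3}).
\end{equation}

By Lem.~\ref{lem:bern}, $|D^ju|\le\alpha_j^{-1/2}$ for $j\le9$, so $\|\psi(s,\cdot)\|_7\le C/\alpha_9$. By \eqref{eq:K}, for smooth $g$ and $j\le4$,
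\[
|D^j\tilde Lg|\le CK_9(\sqrt n+|x|)\sum_{l\le j+2}|D^lg| .
\]
Using this twice with $\partial_su=-\tilde Lu$ gives $|\partial_s^2\psi|\le CK_9^2\alpha_9^{-1}(n+|x|^2)$. Lem.~\ref{lem:step} and a Taylor expansion in time now yield, with $\gamma=\gamma_{k+1}$ and all functions evaluated at $(\tau_{k+1},X_k)$,
\begin{multline}\label{eq:R}
|R_k(\psi)|\le\big(|\bE_k\zeta_{k+1}|+|B-\tilde B|\big)|D\psi|+|A-\tilde A|\,|D^2\psi|\\
+C\sqrt{\gamma Q_k}\,(|D^2\psi|+|D^3\psi|)+CK_9^2\alpha_9^{-1}\gamma Q_k .
\end{multline}
By exchangeability, $\bE|\bE_k\zeta_{k+1}|^2\le n\se^2$.

\emph{The regular case.} The weights are bounded below. For $1\le l\le3$, each term of $D^l\Psi_2$ is a contraction of two tensors $D^iu$ and $D^{i'}u$, with $1\le i\le3$ and $0\le i'\le5$. So $|D^l\psi|\le C\sqrt{\cD_2}$ for both choices of $\psi$. By \eqref{eq:regcase} and \eqref{eq:R}, the claim holds with
\[
U_k=C\big(|\bE_k\zeta_{k+1}|+\sqrt{\gamma Q_k}+n^{-3/2}\big).
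\]
The bounds on $\bE Q_k$ give $\vartheta_n=\sqrt n$, and $\vartheta_n=1$ under conditional independence.

\emph{The general case.} Here $\psi$ is $u$ or $u^2$, so $|D\psi|\le2\sqrt{\cD_0}$. By \eqref{eq:gencase}, $\alpha_1^{-1}\le CZ^2$ and $\alpha_2^{-1}\le CZ^4n/\eta'$. Therefore
\[
|A-\tilde A|\,|D^2\psi|\le C\eta'(\alpha_2^{-1/2}+\alpha_1^{-1})\le CZ^2\sqrt{n\eta'}=Cn^{-3}.
\]
Moreover, $K_9^2\alpha_9^{-1}\le CZ^m$ for an absolute constant $m$. By \eqref{eq:BB} and \eqref{eq:R}, the first part of the claim holds with
\[
U_k^2=C\Big(|\bE_k\zeta_{k+1}|^2+n^{-3}+Z^m\big(\sqrt{\gamma Q_k}+\gamma Q_k\big)\Big).
\]
Since $\se\le1$, we have $\bE U_k^2\le C(n^{-3}+Z^mn^2\se)\le C(n^{-3}+Z^{2m}n^7\se^2)$. So the claim holds with $\vartheta_n=n^3Z^m$. This is bounded by a constant times a power of $n$ when $b$ is H\"older.

We now use \eqref{eq:claim} twice. Let $\mathcal E:=\bE\sum_{k_0\le k<\nu}\gamma_{k+1}d_k$, which is finite. Take $\psi=\Psi_r$, which has values in $[0,1]$, and sum over $k_0\le k<\nu$. Lem.~\ref{lem:bern} gives
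\[
\frac\lambda2\mathcal E\le1+\sqrt{T\mathcal U\mathcal E}+T\mathcal U .
\]
Since $T\mathcal U\le C$, it follows that $\mathcal E\le C$. Taking next $\psi=u$, we obtain
\[
\bE\big|\bE_{k_0}u(\tau_\nu,X_\nu)-u(\tau_{k_0},X_{k_0})\big|\le\sqrt{T\mathcal U\mathcal E}+T\mathcal U\le C\big(\vartheta_n\se\sqrt{nT}+n^{-1/2}\big).
\]
Finally, $u(\tau_\nu,X_\nu)=f(X_{k_1})$ outside an event of probability at most $C/n$.
\end{proof}

\subsubsection{End of the proof}\label{sec:end}

Consider a sequence satisfying \eqref{eq:regime}, along which the law of $\Phi_t(m^n)$ converges to some $M$. By Prop.~\ref{prop:BHP}, $M(\sV_p)=1$. Write $\se=\se_n(t)$ and
\[
T:=\min\big(t/4,\ n^2/2,\ 1/(\vartheta_n\se)\big).
\]
Then $T/n\to\infty$ and $\vartheta_n\se\sqrt{nT}\to0$. Define $k_0$ by $\tau_{k_0}\le t-T<\tau_{k_0+1}$, and start $Y$ from the law of $X_{k_0}$.

Fix $h\ge0$, times $0\le s_1\le\dots\le s_q$, and $\varphi_1,\dots,\varphi_q\in C_c^\infty(\bR^d)$. Constants may now depend on these data. Set
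\[
\mathsf F(\rho):=\prod_{l=1}^q\rho_{s_l}(\varphi_l),\qquad f_l(x):=\mu_x(\varphi_l).
\]
We have $|f_l|\le C$ and $|D^jf_l|\le C/\sqrt n$ for $1\le j\le9$. Since the weights decrease, Leibniz's rule gives $\|f_lg\|_\alpha\le C\|g\|_\alpha$.

Let $k_l$ be the first index with $\tau_{k_l}\ge t+h+s_l$. For large $n$, we have $\tau_{k_q}-\tau_{k_0}\le2T$. Define $g_q=f_q$ and $g_{l-1}=f_{l-1}P_{\tau_{k_l}-\tau_{k_{l-1}}}g_l$ for $l\ge2$. By Lem.~\ref{lem:bern}, $\|g_l\|_\alpha\le C$. Apply Prop.~\ref{prop:comp} to $g_l$ between $k_{l-1}$ and $k_l$, successively for $l=q,\dots,1$. This gives
\[
\bE\prod_lf_l(X_{k_l})=\bE\prod_lf_l(Y_{\tau_{k_l}-\tau_{k_0}})+o(1).
\]
Replacing $\tau_{k_l}$ by $t+h+s_l$ changes each side by $O(\se)$. Indeed, $f_l$ is $C/\sqrt n$-Lipschitz, and both $\bar X$ and $Y$ move by $O(\sqrt n\,\se)$ in $L^2$ during one step. By the Markov property,
\[
\bE\,\mathsf F(\Phi_{t+h}(m^n))=\bE f(Y_{t+h-\tau_{k_0}})+o(1),\qquad f(x):=\bE\Big[\prod_lf_l(Y_{s_l})\Bigm|Y_0=x\Big].
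\]
The function $f$ belongs to $C_b^\infty$, is bounded by $C$, and does not depend on $h$. Comparing with $h=0$ and using Prop.~\ref{prop:shift}, we get
\begin{equation}\label{eq:final}
\big|\bE\,\mathsf F(\Phi_{t+h}(m^n))-\bE\,\mathsf F(\Phi_t(m^n))\big|\le C\sqrt{n/T}+o(1)\longrightarrow0 .
\end{equation}
Hence $\int\mathsf F\circ\Phi_h\,dM=\int\mathsf F\,dM$.

An element $\rho\in\sV_p$ is determined by its marginals. Indeed, it solves the linear martingale problem with coefficients $b(x,\rho_s)$ and $a(x,\rho_s)$. Such a problem is well posed when the coefficients are continuous, the diffusion matrix is bounded and uniformly elliptic, and the drift has linear growth on bounded time intervals \cite[Th.~10.2.2]{SV}. So countably many functions $\mathsf F$ separate the points of the Polish space $\sV_p$, and they generate its Borel $\sigma$-field. The functions $\mathsf F$ are stable under products. By the monotone class theorem, $M$ is invariant under $\Phi_h$.

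Thus $M\in\cI_p$ and $M(\MC_p)=1$. The convergence in probability follows from the relative compactness in Prop.~\ref{prop:BHP}. \qed

\subsection{Proof of Th.~\ref{th:sharp}}\label{sec:sharp}

We build an alarm clock. The mean of the particles follows a long orbit of a rotation, inside a thin and weakly attracting tube. At a given point of the tube, another coordinate is released and makes a non-recurrent excursion. The date of this excursion is known up to $O(1)$ if the clock runs for a time $O(n)$. The same holds for much longer times if a force of order $1/n$ regulates the clock.

\subsubsection{The drift}

Let $D=250$, and write a particle as $x=(y,z,v)\in\mathbb C^{D+1}\times\bR\times\bR$, with $y=(y^0,\dots,y^D)$. Let $\omega_0=1$. By the Borel--Cantelli lemma, almost every $(\omega_1,\dots,\omega_D)\in[0,1]^D$ satisfies, for some $c>0$,
\begin{equation}\label{eq:dioph}
\max_l|\exp(2\pi\ii q\omega_l)-1|\ge c|q|^{-2/D}\qquad(q\in\mathbb Z\setminus\{0\}).
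\end{equation}
Fix such frequencies, and let $J=\mathrm{diag}(\ii\omega_0,\dots,\ii\omega_D)$. For $j\ge j_0$, with $j_0$ large, set
\[
n_j=2^j,\qquad w_j=n_j^{-1/50},\qquad \kappa_j=w_j^{10},\qquad c_j(s)=(1+1/j)\exp(sJ)(1,\dots,1)^T .
\]
The \emph{tube} $\cT_j$ is the open set of the $y$ for which there is an $s$ with
\[
|s|<3n_j^2,\qquad y^0=|y^0|\exp(\ii s),\qquad |y-c_j(s)|<w_j .
\]
This $s$ is unique. Indeed, two distinct values would differ by $2\pi q$ with $0<|q|\le n_j^2$, and \eqref{eq:dioph} would give $2w_j>cn_j^{-4/D}$, which is false for large $j$. Denote it by $S_j(y)$, and set $r_j(y)=y-c_j(S_j(y))$. Locally, $S_j$ is a branch of $\arg y^0$, so its derivatives of each order are bounded uniformly in $j$. The tubes are disjoint, since $\big||y^0|-1-1/j\big|<w_j$ on $\cT_j$. They lie in some ball $\{|y|<R_*\}$.

Choose the following smooth functions.
\begin{itemize}
\item $\chi:\bR\to[0,1]$ equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-\frac23,\frac23]$. We set $\chi_j=\chi(|r_j|^2/w_j^2)\,\chi(S_j/(4n_j^2))$ on $\cT_j$, and $\chi_j=0$ elsewhere. Thus $\chi_j=1$ on the \emph{core} $\{|r_j|\le w_j/2,\ |S_j|\le2n_j^2\}$.
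\item $\Xi:\mathbb C^{D+1}\to[0,1]$ has compact support and equals $1$ for $|y|\le R_*+1$.
\item $\beta:\bR\to[-1,1]$ equals $-1$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$.
\item $g(z)$ equals $z^2$ on $[-1,2]$, $-1$ on $[-3,-2]$, and $-z$ for $|z|\ge4$.
\item $\phi(v)$ is odd, has compact support, and equals $c_0v^3$ on $[-R,R]$. Here $R$ is the absolute constant of \eqref{eq:subg} below, and $c_0>0$ is so small that $h(v):=\phi''(v)-v\phi'(v)$ satisfies $|h|\le1/2$.
\end{itemize}
For $M=(y,z)$ and $|\eta|\le1/2$, define $F(M,\eta)=(F^y,F^z)$ by
\[
F^y=\Xi(y)(1+\eta)Jy-(1-\Xi(y))y-\sum_j\kappa_j\chi_jr_j,\qquad F^z=g(z)+\sum_j\kappa_j\chi_j\beta(S_j).
\]
The $j$th terms have $C^9$ norm at most $C\kappa_jw_j^{-9}=Cw_j$, which is summable. So $M+F(M,\eta)$ is bounded, together with its derivatives up to order $9$. Let $M(\mu)$ be the mean of $(y,z)$ under $\mu$, and set
\[
b(x,\mu):=-x+\big(M(\mu)+F(M(\mu),\mu(h)),\,0\big).
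\]
This drift is regular and $b(x,\mu)+x$ is bounded. It therefore satisfies the conditions on $b$ in Assumptions~\ref{hyp:b} and~\ref{hyp:mom}.

If $\rho\in\sV_p$, the mean of $z$ under $\rho_t$ has derivative $F^z$. This derivative is at least $1/32$ when the mean lies in $[\frac14,1]$. So the initial mean of a recurrent point cannot lie in $(\frac14,1)$, and the same is true on $\BC_p$. Consequently,
\begin{equation}\label{eq:alarm}
\textstyle\int z\,d\rho_0\in[\frac38,\frac78]\quad\Longrightarrow\quad\sW_p(\rho,\BC_p)\ge\frac18\qquad(\rho\in\cP_p(\cC)).
\end{equation}

\subsubsection{The algorithm}

We build a nonincreasing sequence of steps in stages, each of which serves one value of $n$. Suppose that $\gamma_1,\dots,\gamma_{k_0}$ are defined, and let $t^0=\tau_{k_0}$. Choose $j$ very large in terms of the previous stages. In particular, $n:=n_j$ satisfies $t^0\le\log n$. Append $\lceil2n^2/\gamma\rceil$ steps equal to $\gamma$. In case (c), take $\gamma=\varepsilon^2/n^2$. In cases (a) and (b), take any $\gamma\le\min(n^{-2},\iota_n)$ that is smaller than the previous steps. For the values of $n$ served by no stage, start from $0$, take $\zeta=0$, and use independent random signs as noise.

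We now study one stage and drop the index $j$. Constants may depend on $\varepsilon$, but not on the stage. Set $\delta=n^{-1/3}$. Since $\kappa=n^{-1/5}$,
\begin{equation}\label{eq:scales}
\delta=o(\kappa^{3/2}),\qquad \delta/\kappa=o(w).
\end{equation}
Let $t^*=n/\varepsilon$ in case (a), and $t^*=n^2$ otherwise. Let $I=[t^0,t^0+t^*+n]$ and $M^*=(c_j(-t^*),-\sqrt\kappa)$.

The maps $M\mapsto M+\gamma_kF(M,0)$ are bijective, because $F$ is Lipschitz and the steps are small. Let $M_0$ be the point sent to $M^*$ by the first $k_0$ of them. By the choice of $\Xi$ and $g$, and since $|y+\gamma_kJy|\ge|y|$, these maps send each of the sets $\{|y|>R_*\}$, $\{z>1\}$ and $\{z<-2\}$ into itself. Hence $M_0$ lies in none of these sets, and $|M_0|\le C$. We start all particles at $(M_0,0)$.

Write $M_k=(y_k,z_k)=M(\mu_k^n)$ and $\eta_k=\mu_k^n(h)$. When $y_k$ is in the tube, the error of the clock is
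\[
\Theta_k:=S(y_k)-\mu_k^n(\phi)-(\tau_k-t^0-t^*).
\]
If $|M_{k_0}-M^*|>\delta$, set $\nu=k_0$. Otherwise, let $\nu$ be the first $k\ge k_0$ at which $y_k$ is outside the core, or $\tau_k\notin I$, or, in case (c), $\mu_k^n(|\phi'''|)<3c_0$.

All real coordinates of the noises are independent symmetric signs, and $\zeta=0$, with the following exceptions for $k_0\le k<\nu$. We use the convention $\sgn0=1$.
\begin{itemize}
\item In case (b), the $y^0$ component of every $\zeta_{k+1}^{i,n}$ is $-\frac\varepsilon n\sgn(\Theta_k)\,\ii y_k^0/|y_k^0|$.
\item In case (c), the $v$ component of $\xi_{k+1}^{i,n}$ is $\sgn(\Theta_k)\sgn(\phi'''(v_k^i))$ times an independent copy of a fixed bounded variable with first three moments $0,1,1$.
\end{itemize}
Assumptions~\ref{hyp:b}--\ref{hyp:ell} hold, and the noise is conditionally independent. Denoting by a bar the average over the particles of the $(y,z)$ components, we have
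\[
M_{k+1}=M_k+\gamma_{k+1}\big(F(M_k,\eta_k)+\bar\zeta_{k+1}\big)+\sqrt{2\gamma_{k+1}}\,\bar\xi_{k+1}.
\]

\subsubsection{A good event}

Let $\mathsf N$ be the piecewise affine path equal to $\sum_{k_0<l\le k}\sqrt{2\gamma}\,\bar\xi_l$ at time $\tau_k$. Let $\mathcal G$ be the event on which:
\begin{enumerate}[1)]
\item $|M_{k_0}-M^*|\le\delta$;
\item $\mathsf N$ oscillates by at most $\delta$ on each interval $[t^0+l,t^0+l+1]$, $l\in\mathbb N$, that meets $I$;
\item in case (c), $\mu_k^n(|\phi'''|)\ge3c_0$ whenever $\tau_k\in I$.
\end{enumerate}
We check that $\bP(\mathcal G)\ge3/4$ if $j$ is large enough.

For $k\le k_0$, the $v_k^i$ are i.i.d.\ and symmetric, and $h$ is odd. So $\eta_k$ and $\bar\xi_k$ are $O(n^{-1/2})$ in $L^2$. Therefore $\sqrt n\,\bE|M_{k_0}-M^*|$ is bounded in terms of the previous stages only, which handles 1). By the maximal Azuma--Hoeffding inequality, 2) fails with probability at most $Cn^2\exp(-cn^{1/3})$.

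For 3), note that $v_{k+1}^i-(1-\gamma_{k+1})v_k^i$ equals $\sqrt{2\gamma_{k+1}}$ times a bounded, conditionally centered variable, and that these variables are conditionally independent. Hoeffding's lemma and induction give $\bE\exp\ps{u,v_k}\le\exp(C|u|^2)$ for all $u\in\bR^n$ and all $k$. Averaging over a Gaussian $u$ of small variance gives $\bE\exp(c|v_k|^2)\le2^n$. So, for an absolute constant $R$,
\begin{equation}\label{eq:subg}
\bP(|v_k|^2>R^2n/2)\le\exp(-n).
\end{equation}
Outside this event, at least half of the $v_k^i$ lie in $[-R,R]$, where $\phi'''=6c_0$. In case (c), the stage has $O(n^4)$ steps, and a union bound handles 3).

\subsubsection{The motion on the good event}

Let $\hat{\mathsf N}$ be the affine interpolation of $\mathsf N$ between the times $t^0+l$. Let $\hat M=(\hat y,\hat z)$ be the interpolated mean plus $\hat{\mathsf N}-\mathsf N$. On $\mathcal G$, it stays within $C\delta$ of the interpolated mean during $I$. It remains bounded because $M+F$ is bounded. Since $F$ is Lipschitz and $\sqrt\gamma+|\bar\zeta_{k+1}|\le2/n$,
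\[
\hat M'=F(\hat M,\eta_k)+O(\delta)\qquad\text{a.e.\ on }[\tau_k,\tau_{k+1}]\cap I .
\]
Write $S$ and $r$ for $S(\hat y)$ and $r(\hat y)$. The component $r^0$ is a real multiple of $\hat y^0$. So, as long as $\hat y$ is in the core,
\[
S'=\mathrm{Im}\frac{(\hat y^0)'}{\hat y^0}=1+\eta_k+O(\delta)\in[\tfrac13,2],\qquad r'=(1+\eta_k)Jr-\kappa r+O(\delta).
\]
As $J$ is skew, $|r|\le C\delta/\kappa=o(w)$. Also, $|S|\le t^*+3n$. Hence $\hat y$ and $y_k$ stay in the core during $I$, and $\tau_\nu\notin I$ on $\mathcal G$.

While $S\le-1$, we have $\hat z'=\hat z^2-\kappa+O(\delta)$. By \eqref{eq:scales}, $\hat z$ cannot leave $[-\sqrt\kappa-\kappa,-\sqrt\kappa+\kappa]$. The phase $S$ crosses $[-1,0]$ in time at most $3$. So $\hat z=-\sqrt\kappa+O(\kappa)$ at the time $T_0$ when $S$ reaches $0$. From then on, until $\hat z$ reaches $1$,
\[
\hat z'=(\hat z^2+\kappa)\big(1+O(\delta/\kappa)\big).
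\]
Let $t^\dagger:=\int_{-\sqrt\kappa}^{1/2}(u^2+\kappa)^{-1}du\le\pi\kappa^{-1/2}=o(n)$. Separating variables and using \eqref{eq:scales}, we obtain the following conclusion.
\begin{equation}\label{eq:ring}
\parbox{0.85\textwidth}{On $\mathcal G$, if $T_0=t^0+t^*+O(1)$, then $\hat z$ reaches $\frac12$ at time $t^0+t^*+t^\dagger+O(1)$, and then stays in $[\frac12,\frac34]$ for a duration at least $\frac14$.}
\end{equation}

\subsubsection{The clock is on time}

Let $k_0\le k<\nu$, and write $\Delta$ for the increment from $k$ to $k+1$. The noise is bounded, so $|\Delta y|\le C\sqrt\gamma$. Thus $y_{k+1}$ is in the tube, and $\Delta S=\mathrm{Im}\log(1+\Delta y^0/y_k^0)$. The complex square of the $y^0$ component of $\bar\xi_{k+1}$ has mean zero. Hence $\bE_k(\Delta y^0)^2=O(\gamma^2)$, while $\bE_k|\Delta y^0|^3=O(\gamma^3+(\gamma/n)^{3/2})$. Since $\gamma\le n^{-2}$, Taylor's formula gives
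\begin{align*}
\bE_k\Delta S&=\gamma(1+\eta_k)+\gamma\,\mathrm{Im}(\bar\zeta_{k+1}^{\,0}/y_k^0)+O(\gamma/n^2),\\
\bE_k\Delta\mu^n(\phi)&=\gamma\eta_k+\frac{(2\gamma)^{3/2}}{6n}\sum_i\phi'''(v_k^i)\,\mathsf m_k^i+O(\gamma/n^2),
\end{align*}
where $\mathsf m_k^i$ is the conditional third moment of the $v$ component of $\xi_{k+1}^{i,n}$. The terms $\gamma\eta_k$ cancel in $\Delta\Theta$. We obtain
\[
\bE_k\Delta\Theta=-\frac\gamma n\varsigma_k\sgn(\Theta_k)+O(\gamma/n^2),\qquad \bE_k(\Delta\Theta)^2\le\frac{C\gamma}n,\qquad |\Delta\Theta|\le1 .
\]
Here $\varsigma_k\ge\varsigma$, where $\varsigma=0$ in case (a), and $\varsigma>0$ is a constant in cases (b) and (c).

Let $\Gamma_k=\cosh(\theta\Theta_k)$, with $0<\theta\le1$. Using $|\sinh|\ge\cosh-1$, we get on $\{k<\nu\}$
\[
\bE_k\Gamma_{k+1}\le\Gamma_k+\frac\gamma n\Big(-\theta\varsigma(\Gamma_k-1)+C(\theta^2+\theta/n)\Gamma_k\Big).
\]
Moreover, $\Gamma_{k_0}\le C$ on $\{k_0<\nu\}$. Let $k^*$ be the first index with $\tau_{k^*}\ge t^0+t^*$. Then
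\[
\bE[\Gamma_{k^*}\mathbf 1_{k^*<\nu}]\le C .
\]
In case (a), this follows from Gr\"onwall's lemma, since $t^*/n=1/\varepsilon$. In cases (b) and (c), it follows by fixing $\theta$ so small that $C(\theta^2+\theta/n)\le\theta\varsigma/2$ for large $n$.

By Markov's inequality, with probability at least $1/2$, the event $\mathcal G$ occurs and $|S(y_{k^*})|\le C$. In that case $T_0=t^0+t^*+O(1)$. By \eqref{eq:ring} and \eqref{eq:alarm},
\[
\int_{|t-t^0-t^*-t^\dagger|\le C}\bP\big(\sW_p(\Phi_t(m^n),\BC_p)\ge1/8\big)\,dt\ge\frac18 .
\]
So this probability is at least $c$ at some deterministic time $t=t^*(1+o(1))$. Since $t/2>t^0$, the steps after time $t/2$ are at most $\gamma$. Letting the stage vary proves (a), (b) and (c).

Finally, let $\sigma=0$ and $\xi=\zeta=0$. The argument for (a) still applies, with $v_k^i=0$. All particles now coincide, so the motion does not depend on their number. We may therefore let the $q$th stage serve the system of $q$ particles, while taking $j$ as large and $\gamma$ as small as we wish. This proves the last claim. \qed

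\section{Proofs of Sec.~\ref{sec:GM}}\label{sec:proofGM}

\begin{proof}[Proof of Th.~\ref{th:gm}]
Assumptions~\ref{hyp:b}--\ref{hyp:ell} hold, and the noise is conditionally independent. The drift is H\"older, and it is regular under the additional hypothesis on $V$ and $U$. In both cases, $\tilde B$ is a mollification of $B$ itself, and $\tilde A=\sigma^2I_N$. Since $U$ is even,
\[
B=-\nabla\mathcal H,\qquad \mathcal H(x):=\sum_iV(x_i)+\frac1{2n}\sum_{i,j}U(x_i-x_j).
\]
So $\tilde B=-\nabla\tilde{\mathcal H}$, where the mollified energy satisfies $|\tilde{\mathcal H}(x)|\le C(n+|x|^2)$.

In the proof of Prop.~\ref{prop:shift}, we now have $v_s=-\nabla(\tilde{\mathcal H}+\sigma^2\log\varrho_s)$. Therefore
\[
\frac d{ds}\Big(\int\tilde{\mathcal H}\varrho_s+\sigma^2\Ent(s)\Big)=-\int|v_s|^2\varrho_s .
\]
By \eqref{eq:entb} and the moment bound, $\Sigma_t\le Cn$ for all $t$. Then \eqref{eq:TUR} improves the conclusion of Prop.~\ref{prop:shift} to
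\[
|\bE f(Y_{t+h})-\bE f(Y_t)|\le Ch\sqrt n/t .
\]
Repeat Sec.~\ref{sec:end} with $t=\tau_k$ and $T=\min\big(t/4,\ n^2/2,\ n^{-1/4}/(\vartheta_n\se)\big)$. The hypotheses give $T/\sqrt n\to\infty$ and $\vartheta_n\se\sqrt{nT}\to0$. The bound in \eqref{eq:final} becomes $C\sqrt n/T+o(1)$, which tends to zero. Hence $W_2(\mu_k^n,\MC_2^0)\to0$ in probability. We conclude because $\MC_2^0$ lies in the closure of $\cS$.
\end{proof}

\appendix
\section{Technical proofs}

\subsection{Proof of Lem.~\ref{lem:HS}}\label{app:HS}

Consider a tuple $(j_1,\dots,j_l)$ whose set of values $\mathsf J$ has $m$ elements. By Def.~\ref{def:reg},
\[
\Big|\partial_{x_{j_1}}\cdots\partial_{x_{j_l}}\sum_i\ps{g_i,w_i}\Big|\le Cn^{1-m}\sum_{i\in\mathsf J}|w_i|+Cn^{1/2-m}|w| .
\]
There are at most $Cn^m$ such tuples, and at most $Cn^{m-1}$ of them contain a given index. So the sum of the squares over these tuples is at most $Cn^{1-m}|w|^2$. It remains to sum over $1\le m\le l$. \qed

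\subsection{Proof of Lem.~\ref{lem:step}}\label{app:step}

We work under the conditional law given $\cF_k^n$. Write $x=X_k$, $\xi=\xi_{k+1}$, $x'=x+\sqrt{2\gamma}\,\xi$, and treat $A=A(X_k)$ as a constant matrix. Under conditional independence, set
\[
Q=Q_k:=n+|x|^2+\bE_k|\zeta_{k+1}|^2+\sum_i\bE_k|\xi^i|^4 .
\]
Otherwise, let $Q$ be $n$ times this quantity. The bounds on $\bE Q$ are clear. We first show that, for $g\in C_b^\infty$,
\begin{equation}\label{eq:noise}
|\bE_kg(x')-g(x)-\gamma A:D^2g(x)|\le C\gamma^{3/2}\sqrt Q\,|D^3g(x)|+C\gamma^2Q\|g\|_6 .
\end{equation}

\emph{Without independence.} We have $\bE_k|\xi|^4\le Q$. Since $A\le CI_N$, every real random variable $\Upsilon$ satisfies $|\bE_k[\xi\Upsilon]|^2\le C\bE_k\Upsilon^2$. Apply this to the products of two coordinates of $\xi$ and sum. This gives $|\bE_k\xi^{\otimes3}|^2\le CQ$. Then \eqref{eq:noise} is Taylor's formula with a remainder of order four.

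\emph{With independence.} Let $T_ig$ be the mean increment of $g$ when $\sqrt{2\gamma}\,\xi^i$ is added to its $i$th argument. The operators $T_i$ commute with each other and with derivatives. Set $\mathsf T=\sum_iT_i$. Since $\bE_k|\xi^i|^2\le C$, we have $\sum_i(\bE_k|\xi^i|^3)^2\le CQ$. Taylor's formula, $|A|\le C\sqrt n$ and $n\gamma\le1$ give
\begin{gather}
|\mathsf Tg-\gamma A:D^2g|\le C\gamma^{3/2}\sqrt Q\,|D^3g|+C\gamma^2Q\|g\|_4,\label{eq:T1}\\
\|\mathsf Tg\|_m\le C\big(\gamma\sqrt n+\gamma^{3/2}\sqrt{nQ}\big)\|g\|_{m+3}\le C\gamma\sqrt Q\,\|g\|_{m+3}\qquad(m\le3),\label{eq:T2}\\
\|T_i^2g\|_0\le C\min\big(\gamma^{3/2}\|g\|_3,\ \gamma^2\|g\|_4\big).\label{eq:T3}
\end{gather}
For $\theta\in[0,1]$, the operator $\Pi_\theta=\prod_i(1+\theta T_i)$ is a convolution with a probability measure, and $\Pi_1g(x)=\bE_kg(x')$. Moreover,
\begin{equation}\label{eq:Pi}
\frac d{d\theta}\Pi_\theta=\Pi_\theta\mathsf T-\theta\sum_i\Big(\prod_{l\ne i}(1+\theta T_l)\Big)T_i^2 .
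\end{equation}
By \eqref{eq:T2}, \eqref{eq:T3} and \eqref{eq:Pi}, $\|\Pi_\theta g-g\|_0\le C\gamma\sqrt Q\,\|g\|_3$ for every $g$. We apply this to $\mathsf Tg$ and use \eqref{eq:Pi} once more:
\[
\|\Pi_1g-g-\mathsf Tg\|_0\le\sup_\theta\|\Pi_\theta\mathsf Tg-\mathsf Tg\|_0+Cn\gamma^2\|g\|_4\le C\gamma^2Q\|g\|_6 .
\]
Together with \eqref{eq:T1}, this proves \eqref{eq:noise}.

It remains to add the drift $\mathsf b=B(x)+\zeta_{k+1}$, which satisfies $\bE_k|\mathsf b|^2\le CQ$. We have
\begin{equation}\label{eq:drift}
\psi(X_{k+1})=\psi(x')+\gamma\ps{\nabla\psi(x),\mathsf b}+\gamma\ps{\nabla\psi(x')-\nabla\psi(x),\mathsf b}+O(\gamma^2|\mathsf b|^2\|\psi\|_2).
\end{equation}
Consider $g=|\nabla\psi-\nabla\psi(x)|^2$. It satisfies
\[
g(x)=0,\quad |A:D^2g(x)|\le C|D^2\psi(x)|^2,\quad |D^3g(x)|\le C|D^2\psi(x)|\,\|\psi\|_7,\quad \|g\|_6\le C\|\psi\|_7^2 .
\]
So \eqref{eq:noise} gives
\[
\big(\bE_k|\nabla\psi(x')-\nabla\psi(x)|^2\big)^{1/2}\le C\big(\sqrt\gamma\,|D^2\psi(x)|+\gamma\sqrt Q\,\|\psi\|_7\big).
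\]
Take the conditional expectation in \eqref{eq:drift}. Apply \eqref{eq:noise} with $g=\psi$ to the first term on the right, and the Cauchy--Schwarz inequality to the third. The lemma follows. \qed

\end{document}
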